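\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\def\R{\mathbb{R}}
\def\T{\mathcal{T}}
\def\ii{\mathrm{i}}
\title{Predictive Recursion Attains the Rates of\\ Dirichlet Process Mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dirichlet process mixtures of Gaussian kernels estimate a density at nearly the minimax rate without knowing its smoothness, but their posterior is expensive to compute. The theory for fast substitutes is much weaker. For predictive recursion, a one-pass algorithm proposed more than twenty-five years ago, the standard bound on the Hellinger error is about $n^{-1/6}$ even when the model is correct. We show that the recursion can do as well as the exact posterior, up to logarithmic factors. It suffices to use logistic weights and a kernel that is narrower than that of the model by a power of $\log n$. The recursion then satisfies an oracle inequality over all Gaussian location mixtures, for every true density. It attains the parametric rate for Gaussian mixtures and, after a choice among $O(\log n)$ bandwidths, the minimax rate at every level of smoothness, both up to logarithmic factors. Each observation costs a polylogarithmic number of operations. Finally, a Dirichlet process centered at the output, with an explicit precision, gives pseudo-credible intervals whose frequentist coverage is asymptotically nominal at most points, at a bandwidth that also gives the near-minimax rate.
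\end{abstract}

\section{Introduction}\label{sec:intro}

Bayesian mixture models are attractive for density estimation because they select their own resolution and report their own uncertainty. These benefits are usually paid for with Markov chain Monte Carlo (MCMC), and much effort has gone into algorithms that avoid this cost. The question behind that effort is whether such an algorithm can keep the statistical performance of the posterior it replaces. We answer it for Gaussian location mixtures in any fixed dimension.

Given independent observations $X_1,\ldots,X_n$ from a density $f_0$ on $\R^p$, the Dirichlet process location mixture is
\[
f(x)=\int \phi_\Sigma(x-\theta)\,Q(d\theta),\qquad Q\sim \mathrm{DP}(\alpha P^*),
\]
where $\phi_\Sigma$ is the $N(0,\Sigma)$ density. Its frequentist behavior sets the benchmark. If $f_0$ is itself a Gaussian mixture with light tails, the posterior contracts at rate $n^{-1/2}$ up to logarithms (Ghosal and van der Vaart, 2001). With a prior on $\Sigma$, it contracts at the minimax rate $n^{-\beta/(2\beta+p)}$, again up to logarithms, for every smoothness level $\beta>0$ (Kruijer et al., 2010; Shen et al., 2013).

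Faster alternatives include variational Bayes (Blei and Jordan, 2006), greedy sequential allocation (Wang and Dunson, 2011), copula recursions (Hahn et al., 2018; Fong et al., 2023) and Laplace approximations (Franzolini and Pozza, 2026). Our starting point is the nearest neighbor-Dirichlet mixture of Chattopadhyay et al.\ (2020), which fits a Gaussian kernel in each neighborhood of the data and gives the kernels Dirichlet weights. The resulting pseudo-posterior is easy to sample. It is pointwise consistent, and in one dimension it has a normal limit with the bias of a second-order kernel estimator. In simulations its intervals cover well on average over test points. No analogue of the adaptive rates above is given there.

The simplest fast method is predictive recursion (Newton and Zhang, 1999; Newton, 2002), which reads each observation once; see Martin (2021) for a survey. Tokdar et al.\ (2009) proved its consistency. Martin and Tokdar (2009) bounded its Hellinger error by roughly $n^{-1/6}$ under a correctly specified model. For a finite list of kernels, the regret bound of Orseau et al.\ (2017) gives $n^{-1/4}$ for the averaged iterate. Nearly parametric rates are known when the mixing distribution has a known finite support (Martin, 2012). Fortini and Petrone (2020) derived credible intervals, which are justified under the predictive law of the algorithm rather than under repeated sampling from $f_0$. Optimal rates are of course available by other means, such as the nonparametric maximum likelihood estimator (Zhang, 2009), and there are polynomial-time moment methods for high dimensions (Diakonikolas and Kane, 2024; Do and Dao, 2026). To our knowledge, no one-pass substitute for the Dirichlet process mixture has been shown to share its adaptive rates.

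This article shows that predictive recursion does. The update is left unchanged, and only its weights, initial guess and kernel width are specified. We prove an oracle inequality that needs no assumption on $f_0$ and yields both benchmark rates. We also attach to the recursion a Dirichlet pseudo-posterior, in the spirit of Chattopadhyay et al.\ (2020), and prove that it is calibrated.

Earlier analyses track the Kullback--Leibler divergence from a \emph{fixed} mixing distribution, as in the classical theory of EM (Csisz\'ar and Tusn\'ady, 1984). We track the divergence from a \emph{moving} one, which is the relative entropy method of Dafermos (1979). The moving target is a smooth, almost exact solution of the noiseless recursion that converges geometrically. We construct it by iterating on shrinking complex strips, as in proofs of the abstract Cauchy--Kovalevskaya theorem (Nirenberg, 1972). That iteration can reduce the bias of a positive kernel is familiar from boosting (Di Marzio and Taylor, 2004). Reading the fluctuations of a constant-step algorithm as a posterior is an idea of Mandt et al.\ (2017) for parametric models.

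Section~\ref{sec:method} describes the method, Section~\ref{sec:theory} states the results and Section~\ref{sec:disc} discusses their limits. All proofs are in the Appendix.

\section{Methodology}\label{sec:method}

\subsection{Predictive Recursion Framework}

Let $\mathcal K(x;\theta)$ be a kernel, $g_0$ a probability density for $\theta$, and $w_1,\ldots,w_n\in(0,1)$. Predictive recursion computes
\begin{equation}\label{eq:pr}
g_i(\theta)=(1-w_i)\,g_{i-1}(\theta)+w_i\,\frac{\mathcal K(X_i;\theta)\,g_{i-1}(\theta)}{\int \mathcal K(X_i;t)\,g_{i-1}(t)\,dt},\qquad i=1,\ldots,n,
\end{equation}
and returns $\hat f_n(x)=\int \mathcal K(x;\theta)g_n(\theta)\,d\theta$. The usual analysis bounds a squared error by a multiple of $(1+\sum w_i^2)/\sum w_i$. This quantity is at least $2n^{-1/2}$ for any weights, so that analysis cannot reach the benchmark rates.

Write $L=\log n$. We use the weights
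\begin{equation}\label{eq:weights}
w_i=\frac{\eta}{m_i},\qquad m_i=1+(A-1)(1-\eta)^i,\qquad \eta=\frac{8(p+3)L}{n},\qquad A=n^{2p+3}.
\end{equation}
They rise along a logistic curve from almost $0$ to $\eta$. The slow start keeps the first few observations from leaving a lasting imprint on $g_i$. To quantify uncertainty we use the pseudo-posterior
\begin{equation}\label{eq:pp}
f(x)=\int\mathcal K(x;\theta)\,\Gamma(d\theta),\qquad \Gamma\sim\mathrm{DP}(2\eta^{-1}g_n).
\end{equation}
Its mean is $\hat f_n$, and independent draws require no Markov chain.

\subsection{Gaussian Kernels}

Fix $s\ge4$ and put $\sigma=L^{-s}$. To compete with mixtures of covariance $\Sigma$, we run the recursion with the narrower kernel $\mathcal K(x;\theta)=\phi_{\sigma^2\Sigma}(x-\theta)$. The initial guess is the Cauchy density $g_0(\theta)\propto(1+\theta^{\mathrm T}\Sigma^{-1}\theta)^{-(p+1)/2}$. In terms of $\gamma_i=m_ig_i$, the recursion has a constant step.

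\medskip
\noindent\fbox{\parbox{0.97\textwidth}{\textbf{Algorithm 1.}
\begin{itemize}
\item \textbf{Step 1:} Set $\gamma_0=Ag_0$.
\item \textbf{Step 2:} For $i=1,\ldots,n$, set
\[
\gamma_i=(1-\eta)\gamma_{i-1}+\eta\,\frac{\mathcal K(X_i;\cdot)\,\gamma_{i-1}}{\int\mathcal K(X_i;t)\,\gamma_{i-1}(t)\,dt}.
\]
\item \textbf{Step 3:} Put $g_n=\gamma_n/m_n$. Return $\hat f_n$ and, if required, draws from \eqref{eq:pp}.
\end{itemize}}}

\subsection{Hyperparameter Choice}

The remaining choice is $\Sigma$. Let $\mathcal S$ be a finite set of candidates. Our default is
\[
\mathcal S_0=\{4^{-j}I:\ 0\le j\le\log_2 n\}.
\]
Run Algorithm 1 for each $\Sigma\in\mathcal S$, and call the outputs $\hat f_\Sigma$. With $n$ further observations, compute
\[
U(\Sigma,\Sigma')=\frac1n\sum_{i=n+1}^{2n}\frac{\hat f_{\Sigma'}^{1/2}-\hat f_\Sigma^{1/2}}{\hat f_{\Sigma'}^{1/2}+\hat f_\Sigma^{1/2}}(X_i),\qquad
\mathrm{pen}(\Sigma)=\int\min\{\hat f_\Sigma,\ \eta\,\phi_{\sigma^2\Sigma}(0)\}.
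\]
Let $\hat\Sigma$ minimize $\max_{\Sigma'}U(\Sigma,\Sigma')+\mathrm{pen}(\Sigma)$. The statistic $U$ is that of Baraud and Birg\'e (2018). The penalty controls the spread of the pseudo-posterior, and can be dropped if only a point estimate is wanted.

\section{Theory}\label{sec:theory}

\subsection{Rates of Convergence}

The data are independent with density $f_0$ and law $P_0$. We write $h^2(u,v)=\int(\sqrt u-\sqrt v)^2$, and use $E$ for expectation over the data and $\widetilde E$ for expectation under \eqref{eq:pp}. Unless stated otherwise, constants depend only on $p$ and $s$, and $n\ge n_0(p,s)$. Define
\[
\mathcal R_n(f_0,\Sigma)=\inf_Q h^2(f_0,\phi_\Sigma*Q)+\int\min\Big\{f_0,\frac{1}{n|\Sigma|^{1/2}}\Big\}+P_0(X^{\mathrm T}\Sigma^{-1}X>n^3)+\frac1n,
\]
where $Q$ ranges over all probability measures on $\R^p$. The first term is the approximation error of the mixture model. The second is, roughly, the number of cells of shape $\Sigma$ that contain data, divided by $n$. The third matters only for extremely heavy tails.

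\begin{theorem}\label{thm:oracle}
For every density $f_0$ and every positive definite $\Sigma$, Algorithm 1 satisfies
\[
E\,h^2(f_0,\hat f_n)+E\widetilde E\,h^2(f_0,f)\le C L^{ps+4}\,\mathcal R_n(f_0,\Sigma).
\]
\end{theorem}

If $f_0=\phi_\Sigma*Q$ is fixed and $Q$ has compact support, the Hellinger rate is therefore $n^{-1/2}$ times a power of $\log n$. The bound concerns the last iterate. By convexity it also holds for an average of $\hat f_n$ over permutations of the data. Selecting $\Sigma$ costs almost nothing more.

\begin{theorem}\label{thm:select}
For every density $f_0$, the estimate and pseudo-posterior indexed by $\hat\Sigma$ satisfy
\[
E\,h^2(f_0,\hat f_{\hat\Sigma})+E\widetilde E\,h^2(f_0,f)\le CL^{ps+4}\min_{\Sigma\in\mathcal S}\mathcal R_n(f_0,\Sigma)+C\,\frac{\log|\mathcal S|}{n}.
\]
Without the penalty, the same bound holds for the first term.
\end{theorem}

We say that $f_0$ has \emph{order} $\beta$ if $\inf_Qh^2(f_0,\phi_{\rho^2I}*Q)=O(\rho^{2\beta})$ as $\rho\to0$. Shen et al.\ (2013), in their approximation theorem for normal mixtures, show that this holds under the following conditions, which are those of their contraction theorem. Let $r$ be the largest integer strictly below $\beta$. For some function $M$ and positive constants $c,\varepsilon,\tau$:
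\begin{itemize}
\item $|D^jf_0(x+y)-D^jf_0(x)|\le M(x)e^{c|y|^2}|y|^{\beta-r}$ for $|j|=r$;
\item $(M/f_0)^{(2\beta+\varepsilon)/\beta}$ and $(|D^jf_0|/f_0)^{(2\beta+\varepsilon)/|j|}$, $1\le|j|\le r$, are $P_0$-integrable;
\item $f_0(x)=O(e^{-\varepsilon|x|^\tau})$.
\end{itemize}

\begin{corollary}\label{cor:rates}
Take $\mathcal S=\mathcal S_0$, and let $r_n$ be the left side in Theorem~\ref{thm:select}.
\begin{enumerate}
\item[(i)] Let $f_*$ be any mixture of $k$ Gaussians with covariance $\rho^2I$, $1/n\le\rho\le1$, and means of norm at most $\sqrt n/2$. For every $f_0$,
\[
r_n\le CL^{ps+4+p/2}\{h^2(f_0,f_*)+k/n\}.
\]
\item[(ii)] If $f_0$ has order $\beta$ and $f_0(x)=O(e^{-\varepsilon|x|^\tau})$, then $r_n=O(L^{ps+4+p/\tau}\,n^{-2\beta/(2\beta+p)})$.
\end{enumerate}
\end{corollary}

Part (ii) is the adaptive minimax rate of Shen et al.\ (2013), under their conditions and with a different power of the logarithm. There is no upper limit on $\beta$, although the kernel is positive.

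\subsection{Accuracy of Uncertainty Quantification}

We next justify the precision $2/\eta$ in \eqref{eq:pp}. Near equilibrium, the recursion damps each frequency of the error in $g_i$ at a rate proportional to the variance it injects at that frequency. The error thus behaves like white noise, as do the fluctuations of a Dirichlet process, and the two variances agree at precision $2/\eta$. Let $I_n(x)$ be the equal-tailed interval of pseudo-posterior probability $1-\alpha$ for $f(x)$.

\begin{theorem}\label{thm:cover}
Let $s\ge 2p+5$, and let $f_0$ be fixed with $f_0(x)=O(e^{-c|x|})$ for some $c>0$. Let $\Sigma=\rho_n^2I$, where $\rho_n\le1$, $n\rho_n^p\ge n^c$ and
\[
\inf_Qh^2(f_0,\phi_{\rho_n^2I}*Q)=O\{(n\rho_n^p)^{-1}\}.
\]
Then, for every $\alpha\in(0,1)$,
\[
\int\big|\,\mathrm{pr}\{f_0(x)\in I_n(x)\}-(1-\alpha)\big|\,f_0(x)\,dx\longrightarrow0 .
\]
\end{theorem}

If $f_0$ has order $\beta$, the conditions allow $\rho_n=n^{-1/(2\beta+p)}$. One tuning thus gives both the near-minimax rate and nominal coverage, with no inflation of the intervals. In particular, coverage averaged over test points drawn from $f_0$ tends to $1-\alpha$. This is the criterion in the simulations of Chattopadhyay et al.\ (2020), and it is related to the average coverage of Wahba (1983).

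\subsection{Runtime}

In practice the integral in Algorithm 1 is a sum. In coordinates where $\Sigma=I$, restrict $\theta$ to the lattice $(\sigma/L)\mathbb Z^p$. Truncate the kernel to $|x-\theta|\le\sigma L$, and renormalize it to a density in $x$. Apart from the common factor $1-\eta$, an update then changes $O(L^{2p})$ values of $\gamma_i$, and only changed values need to be stored.

\begin{proposition}\label{prop:lattice}
Theorems~\ref{thm:oracle} and~\ref{thm:select} hold for the lattice implementation. The point estimate in Corollary~\ref{cor:rates}, selected without the penalty, can be computed in one pass with $nL^{O(p)}$ arithmetic operations and kernel evaluations. It can then be evaluated at any point with $L^{O(p)}$ operations, up to a normalizing constant equal to $1+O(1/n)$.
\end{proposition}

\section{Discussion}\label{sec:disc}

For Gaussian location mixtures in fixed dimension, adaptive rates and calibrated intervals do not require posterior computation. A single pass of an old recursion gives both, up to logarithmic factors.

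The results have limits. The powers of $\log n$ are large and have not been optimized, and we report no numerical experiments. The weights depend on $n$. The kernel is narrower than that of the model, so $g_n$ estimates a smoothed version of the mixing distribution. We do not claim that the recursion with its traditional tuning has these rates. Theorem~\ref{thm:cover} concerns a deterministic bandwidth and holds at most points, not uniformly. Extending it to $\hat\Sigma$ should require a self-similarity condition. A natural next step is to localize the entropy argument, so that the bandwidth can vary over the sample space as it does in nearest neighbor methods.

\appendix
\section*{Appendix}

\section{Prerequisites}

The algorithm and $\mathcal R_n$ are equivariant under $x\mapsto\Sigma^{-1/2}x$, so we take $\Sigma=I$ except in Appendix~\ref{app:select}. Write $\varphi=\phi_{\sigma^2I}$ and $Ku=\varphi*u$. We use two elementary inequalities:
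\begin{gather}
\min(a,b)\le2\min(a',b)+2(\sqrt a-\sqrt{a'})^2\quad\text{for } a,a',b\ge0,\label{eq:min}\\
h^2(u,v)\le\int u\log(u/v)\quad\text{when }\textstyle\int u=\int v.\label{eq:hk}
\end{gather}

Fix a probability measure $Q$. Move its mass outside $\{|\mu|\le n^2\}$ to the origin, and call the result $Q'$. Put
\[
G=(1-n^{-1})\,\phi_{(1-\sigma^2)I}*Q'+n^{-1}g_0,\qquad F=KG .
\]
If mass $t$ was moved, then $\phi_I*Q$ gives probability at least $t/2$ to $\{|x|>n^{3/2}\}$. Hence $t\le4P_0(|X|>n^{3/2})+4h^2(f_0,\phi_I*Q)$. Since $\|F-\phi_I*Q\|_1\le2t+2/n$,
\begin{equation}\label{eq:F}
h^2(f_0,F)\le C\{h^2(f_0,\phi_I*Q)+P_0(|X|>n^{3/2})+n^{-1}\}.
\end{equation}
Let $S_r=\{z\in\mathbb C^p:|\mathrm{Im}\,z|<r\}$.

\begin{lemma}\label{lem:flat}
On $\R^p$, $g_0/n\le G\le Ag_0$. Each $u\in\{G,g_0\}$ extends holomorphically to $S_{1/L}$, with $|u(x+\ii y)/u(x)-1|\le1/4$.
\end{lemma}
\begin{proof}
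The Gaussian part of $G$ is at most $C\exp\{-(|x|-n^2)_+^2/2\}\le Cn^{2p+2}g_0(x)$. This gives the first claim. For $g_0$, note that $1+z\cdot z=(1+|x|^2)\{1+O(|y|)\}$ when $z=x+\ii y$. For the Gaussian kernel centered at $\mu$, the shift by $\ii y$ multiplies its value by
\[
\exp\big[\{|y|^2/2-\ii(x-\mu)\cdot y\}/(1-\sigma^2)\big].
\]
This factor has modulus at most $2$, and it is $1+O(L^{-1/4})$ if $|x-\mu|\le L^{3/4}$. If $|x-\mu|>L^{3/4}$, the kernel is at most $Ce^{-|x-\mu|^2/2}$. This is $o\{g_0(x)/n\}$ uniformly, because $|x|\le n^2+|x-\mu|$. Integrating over $Q'$ completes the proof.
\end{proof}

\section{A Smooth Trajectory}\label{app:traj}

The EM map for the target $F$ is
\[
\T u=u\,K(F/Ku).
\]
It satisfies $\T G=G$, and $\int\T u=\int F=1$ for positive $u$. For $r\le1/L$, put $\|v\|_r=\sup_{S_r}|v/G|$. Let $\mathcal U_r$ be the convex set of holomorphic functions on $S_r$ with $\mathrm{Re}\,u\ge|G|/4$. By Lemma~\ref{lem:flat}, the real parts of $G$ and $Ag_0$ are at least $|G|/2$ on $S_{1/L}$.

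\begin{lemma}\label{lem:EM}
Let $0<d<r\le1/L$, with $\sigma/d$ sufficiently small. If $u,u'\in\mathcal U_r$, then $\T u$ is holomorphic on $S_{r-d}$, and
\[
\|\T u-G\|_{r-d}\le C\sigma/d,\qquad \|\T u-\T u'\|_{r-d}\le(C\sigma/d)\,\|u-u'\|_r .
\]
\end{lemma}
\begin{proof}
Let $z\in S_{r-d}$ and let $e$ be a real unit vector. The function $t\mapsto u(z+te)$ has positive real part on the disc $|t|<d$. The Schwarz lemma gives $|\partial_eu(z)|\le2|u(z)|/d$. Hence, for real $y$,
\begin{equation}\label{eq:harnack}
u(z+y)=u(z)e^{\zeta}\quad\text{with }|\zeta|\le2|y|/d .
\end{equation}
The same holds for $G$. Let $Z,Z'$ be independent standard normal vectors, and put $z_1=z+\sigma Z$ and $z_2=z_1+\sigma Z'$. By \eqref{eq:harnack}, $Ku=u\{1+O(\sigma/d)\}$ and $F=G\{1+O(\sigma/d)\}$ on $S_{r-d}$. In particular $Ku$ has no zeros. Applying \eqref{eq:harnack} again shows that $\T u(z)=u(z)E\{F(z_1)/Ku(z_1)\}$ is holomorphic and equals $G(z)\{1+O(\sigma/d)\}$.

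For the second bound, let $u_t=u+t(u'-u)$ and $v_t=(u'-u)/u_t$ for $t\in[0,1]$. Differentiation gives
\[
\frac{d}{dt}\T u_t(z)=E\left[\frac{u_t(z)F(z_1)u_t(z_2)}{\{Ku_t(z_1)\}^2}\,\{v_t(z)-v_t(z_2)\}\right].
\]
The fraction has modulus at most $C|G(z)|\exp\{C\sigma(|Z|+|Z'|)/d\}$. On $S_r$ we have $|v_t|\le4\|u-u'\|_r$, so Cauchy's estimate gives $|v_t(z)-v_t(z_2)|\le4\|u-u'\|_r\,\sigma|Z+Z'|/d$. Integrate over $t$.
\end{proof}

Let $J=\lceil L\rceil$ and $d=1/\{2L(J+1)\}$. Choose a constant $C_0\ge1$ so that $\kappa=C_0\sigma L^2$ bounds the factor $C\sigma/d$ in Lemma~\ref{lem:EM}. Then $\kappa L\to0$, and $\kappa^J$ is smaller than any power of $1/n$.

\begin{proposition}\label{prop:traj}
There are positive deterministic functions $\gamma_i^*$ and probability densities $q_i\le2G$ on $\R^p$ such that, for all $i$:
\begin{enumerate}
\item[(a)] $\gamma_0^*=Ag_0$ and $\gamma_{i+1}^*=(1-\eta)\gamma_i^*+\eta q_i$;
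\item[(b)] $|q_i-\T\gamma_i^*|\le\kappa^JG$;
\item[(c)] $(1-\kappa)G\le\gamma_i^*\le2Ag_0$;
\item[(d)] $|\gamma_i^*/G-1|\le1/n$ if $i\ge n/2$;
\item[(e)] $\log\gamma_i^*$ and $\log G$ are $4L$-Lipschitz.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $\gamma_i^{(0)}=G+(1-\eta)^i(Ag_0-G)$. This sequence solves $\gamma^{(0)}_{i+1}=(1-\eta)\gamma^{(0)}_i+\eta G$, and its real part is at least $|G|/2$ on $S_{1/L}$. For $0\le j<J$, define
\[
\gamma_0^{(j+1)}=Ag_0,\qquad \gamma_{i+1}^{(j+1)}=(1-\eta)\gamma_i^{(j+1)}+\eta\,\T\gamma_i^{(j)} .
\]
Let $r_j=1/L-jd$, so that $r_{J+1}=1/(2L)$. Each $\gamma_i^{(j+1)}$ is a combination of $Ag_0$ and the $\T\gamma_l^{(j)}$, $l<i$, with nonnegative weights that sum to one and do not depend on $j$. Induction on $j$ with Lemma~\ref{lem:EM} therefore gives
\[
\sup_i\|\gamma_i^{(j)}-\gamma_i^{(0)}\|_{r_j}\le\kappa,\qquad
\sup_i\|\gamma_i^{(j+1)}-\gamma_i^{(j)}\|_{r_{j+1}}\le\kappa^{j+1}.
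\]
The first bound keeps $\gamma_i^{(j)}$ in $\mathcal U_{r_j}$, so the induction can continue. Since $\T G=G$,
\[
\|\gamma_{i+1}^{(j+1)}-G\|_{r_{j+1}}\le(1-\eta)\|\gamma_i^{(j+1)}-G\|_{r_{j+1}}+\eta\kappa\|\gamma_i^{(j)}-G\|_{r_j}.
\]
We have $\|Ag_0-G\|_{r_0}\le2An$ and $\kappa\le1/2$. Induction on $j$ and then $i$ gives $\|\gamma_i^{(j)}-G\|_{r_j}\le2An(1-\eta/2)^i$. By \eqref{eq:weights}, this is at most $2n^{-2}$ for $i\ge n/2$.

Take $\gamma_i^*=\gamma_i^{(J)}$ and $q_i=\T\gamma_i^{(J-1)}$. Then (a) and (d) hold, and Lemma~\ref{lem:EM} gives (b) and $q_i\le2G$. Part (c) follows from $G\le\gamma_i^{(0)}\le Ag_0$ on $\R^p$. Part (e) is the Schwarz bound on discs of radius $1/(2L)$.
\end{proof}

\section{Proof of Theorem \ref{thm:oracle}}\label{app:oracle}

Put $\lambda_i=K\gamma_i$ and $\lambda_i^*=K\gamma_i^*$. For $y\in\R^p$, define the probability densities
\[
\pi_{i,y}=\frac{\varphi(y-\cdot)\,\gamma_i}{\lambda_i(y)},\qquad \pi_{i,y}^*=\frac{\varphi(y-\cdot)\,\gamma_i^*}{\lambda_i^*(y)},
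\]
and let $D_i(y)=\int\pi^*_{i,y}\log(\pi^*_{i,y}/\pi_{i,y})\ge0$. The functions $\gamma_i$ and $\gamma_i^*$ both have mass $m_i$. We study
\[
H_i=\int\gamma_i^*\ell_i,\qquad \ell_i=\log(\gamma_i^*/\gamma_i),\qquad H_0=0 .
\]
We have $\int\pi^*_{i,y}\ell_i=D_i(y)+\log\{\lambda_i^*(y)/\lambda_i(y)\}$. Moreover, $\gamma_i^*=\int\lambda_i^*(y)\pi^*_{i,y}\,dy$ and $\T\gamma_i^*=\int F(y)\pi^*_{i,y}\,dy$. With \eqref{eq:hk}, these identities give
\begin{gather}
\int\lambda_i^*D_i+h^2(\lambda_i^*,\lambda_i)\le H_i,\qquad h^2(\gamma_i^*,\gamma_i)\le H_i,\label{eq:chain}\\
\int(\T\gamma_i^*)\ell_i=\int FD_i+\int F\log\frac{\lambda_i^*}{\lambda_i}\le(1+2\kappa)H_i+\int F\log\frac{\lambda_i^*}{\lambda_i}.\label{eq:key}
\end{gather}
The last step uses $F\le(1+2\kappa)\lambda_i^*$, which follows from Proposition~\ref{prop:traj}(c). Since $\gamma_i\ge(1-\eta)^iAg_0$, both $\gamma_i^*/\gamma_i$ and $\lambda_i^*/\lambda_i$ are at most $e^B$, where $B=\log\{2(1-\eta)^{-n}\}\in[1,CL]$.

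\begin{proposition}\label{prop:stab}
We have
\[
\max_{i\le n}EH_i\le CL^4\Big[h^2(f_0,F)+\int\min\{f_0,(n\sigma^p)^{-1}\}+n^{-1}\Big].
\]
\end{proposition}
\begin{proof}
Let $\eta'=\eta/(1-\eta)$, $b=\eta'\varphi(0)$ and $R=\varphi(X_{i+1}-\cdot)/\lambda_i(X_{i+1})$. Then $\gamma_{i+1}=(1-\eta)\gamma_i(1+\eta'R)$, so
\[
H_{i+1}=(1-\eta)H_i+\eta\int q_i\ell_i+\int\gamma_{i+1}^*\log\Big(1+\frac{\eta'q_i}{\gamma_i^*}\Big)-\int\gamma_{i+1}^*\log(1+\eta'R).
\]
We bound the three integrals in turn.

For the first, $-\ell_i\le\gamma_i/\gamma_i^*\le2\gamma_i/G$, so $\int G|\ell_i|\le B+2A$. By Proposition~\ref{prop:traj}(b), $\int q_i\ell_i\le\int(\T\gamma_i^*)\ell_i+1/n$, and \eqref{eq:key} applies.

The second is at most $\eta'\int\gamma_{i+1}^*q_i/\gamma_i^*=\eta+\eta\eta'\int q_i^2/\gamma_i^*\le\eta+C\eta^2$.

For the third, use $\gamma_{i+1}^*\ge(1-\eta)\gamma_i^*$ and $\log(1+t)\ge t/(1+t)$. The integral is at least $\eta\lambda_i^*(X_{i+1})/\{\lambda_i(X_{i+1})+b\}$.

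Taking the expectation over $X_{i+1}$ gives
\begin{equation}\label{eq:step}
E(H_{i+1}\mid X_1,\ldots,X_i)\le(1+2\kappa\eta)H_i+\eta\int\Xi+C\eta^2,
\end{equation}
where
\[
\Xi=F\log t+f_0-f_0t',\qquad t=\frac{\lambda_i^*}{\lambda_i}\le e^B,\qquad t'=\frac{t}{1+2bt/F}.
\]
Here we used $\lambda_i^*/(\lambda_i+b)\ge t'$, which holds because $\lambda_i^*\ge F/2$.

With $\delta^2=(\sqrt F-\sqrt{f_0})^2$, we claim that pointwise
\begin{equation}\label{eq:Xi}
\Xi\le CB\delta^2+CB^2\min(F,b).
\end{equation}
Suppose first that $F\le16Bb$ or $f_0\le F/2$. Then $F\le16B\min(F,b)$ or $F\le12\delta^2$, respectively. As $\Xi\le BF+f_0\le(B+2)F+2\delta^2$, the claim follows.

Now suppose that $F>16Bb$ and $f_0>F/2$. If $t>8B$, then $t'\ge4B$ and $\Xi\le(2B+1-4B)f_0\le0$. If $t\le8B$, then $\log t\le\log t'+16Bb/F$. Maximizing over $t'$ gives
\[
\Xi\le16Bb+F\log(F/f_0)-F+f_0\le16Bb+C\delta^2,
\]
because $F/f_0<2$. This proves \eqref{eq:Xi}.

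Finally, $b\le CL/(n\sigma^p)$, $n\eta\le CL$ and $(1+2\kappa\eta)^n\le C$. Iterate \eqref{eq:step} and apply \eqref{eq:min}.
\end{proof}

We have $\hat f_n=\lambda_n/m_n$ with $|m_n-1|\le1/n$, and $|\lambda_n^*/F-1|\le1/n$. By \eqref{eq:chain} and the triangle inequality,
\[
h^2(f_0,\hat f_n)\le C\{H_n+h^2(f_0,F)+n^{-1}\}.
\]
Apply Proposition~\ref{prop:stab} and \eqref{eq:F}, and take the infimum over $Q$. This gives the bound for $\hat f_n$.

Under \eqref{eq:pp}, $f(x)$ has mean $\hat f_n(x)$ and variance at most $\eta\varphi(0)\hat f_n(x)/2$. Since $(\sqrt a-\sqrt{a'})^2\le\min\{a+a',(a-a')^2/a'\}$,
\begin{equation}\label{eq:pen}
\widetilde E\,h^2(f,\hat f_n)\le2\,\mathrm{pen}(I)\le CL^{ps+1}\int\min(f_0,n^{-1})+4h^2(f_0,\hat f_n),
\end{equation}
where the last step is \eqref{eq:min}. The theorem follows.\qed

\section{Proofs of Theorem \ref{thm:select} and Corollary \ref{cor:rates}}\label{app:select}

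\begin{proof}[Proof of Theorem \ref{thm:select}]
The argument is that of Baraud and Birg\'e (2018), and we include it for completeness. Condition on the first $n$ observations, and write $h_\Sigma=h(f_0,\hat f_\Sigma)$. Let $r,u,v$ be the square roots of $f_0,\hat f_\Sigma,\hat f_{\Sigma'}$. Put $m=(u+v)/2$ and $\psi=(v-u)/(v+u)$. Then
\[
\int\psi m^2=0,\qquad \int2\psi m(r-m)=\tfrac12(h_\Sigma^2-h_{\Sigma'}^2),\qquad \int(r-m)^2\le\tfrac34h_\Sigma^2+\tfrac38h_{\Sigma'}^2 .
\]
Since $|\psi|\le1$, expanding $r^2$ around $m$ gives
\[
\int\psi f_0\le\tfrac54h_\Sigma^2-\tfrac18h_{\Sigma'}^2,\qquad \int\psi^2f_0\le2(h_\Sigma^2+h_{\Sigma'}^2).
\]
By Bernstein's inequality, with probability at least $1-|\mathcal S|^2e^{-t}$, every pair satisfies
\[
U(\Sigma,\Sigma')\le2h_\Sigma^2-h_{\Sigma'}^2/16+Ct/n .
\]
On this event, the definition of $\hat\Sigma$ and the antisymmetry of $U$ give, for every $\Sigma$,
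\[
h_{\hat\Sigma}^2/16-2h_\Sigma^2-Ct/n+\mathrm{pen}(\hat\Sigma)\le U(\hat\Sigma,\Sigma)+\mathrm{pen}(\hat\Sigma)\le2h_\Sigma^2+Ct/n+\mathrm{pen}(\Sigma).
\]
Integrate over $t$, and use Theorem~\ref{thm:oracle} and \eqref{eq:pen}. The same argument applies with zero penalty.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rates}]
For (i), take a dyadic $\rho'\in(\rho/2,\rho]$ and $\Sigma=\rho'^2I\in\mathcal S_0$. Then $f_*$ is a mixture with covariance $\Sigma$. It has mass at most $1/n$ outside $k$ balls of radius $C\rho\sqrt L$, so
\[
\int\min\{f_*,(n\rho'^p)^{-1}\}\le CkL^{p/2}/n .
\]
It also has mass at most $1/n$ on $\{|x|>\rho'n^{3/2}\}$. Replacing $f_*$ by $f_0$ in these two bounds costs a factor $2$ and an additional $2h^2(f_0,f_*)$.

For (ii), take a dyadic $\rho\asymp n^{-1/(2\beta+p)}$. The tail condition gives $\int\min(f_0,t)=O\{t\log^{p/\tau}(1/t)\}$ as $t\to0$, and makes the third term of $\mathcal R_n$ negligible.
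\end{proof}

\section{Proof of Theorem \ref{thm:cover}}

Constants may now depend on $f_0$ and on the constants in the hypotheses. We again use coordinates in which $\Sigma=I$. Put $V=\rho_n^{-p}$ and $\epsilon^2=\eta V\sigma^{-p}$, so that $f_0\le C/V$ and $\epsilon$ is at most a negative power of $n$. Choose $Q$ as in the hypothesis. By \eqref{eq:F}, Proposition~\ref{prop:stab} and the tail condition,
\begin{equation}\label{eq:apriori}
\|f_0-F\|_1\le2h(f_0,F)\le C\sigma^{p/2}\epsilon,\qquad \max_iEH_i\le CL^{p+3}\epsilon^2 .
\end{equation}
Define
\[
v(x)^2=\frac{\eta\,\|\varphi\|_2^2}{2F(x)},\qquad \mathcal X_n=\{x:\ 1/L\le VF(x)\le C\}.
\]
For large $C$, the set $\mathcal X_n$ has $F$-probability tending to one. The upper constraint follows from $f_0\le C/V$ and \eqref{eq:apriori}, and the lower one from \eqref{eq:min} and dominated convergence in the original coordinates. On $\mathcal X_n$ we have $\epsilon/C\le v(x)\le C\sqrt L\,\epsilon$.

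Call a random function $e(x)$ \emph{negligible} if $e(x)/v(x)\to0$ in probability when $x$ is drawn from $F$ independently of the data. It suffices that $\int F\,E|e|=o(\epsilon)$. We show that $\{\hat f_n(x)-f_0(x)\}/F(x)$ is a sum of independent variables plus a negligible term.

\medskip\noindent\textbf{Step 1: linearization.}
Enlarge the probability space so that the pairs $(X_i,Y_i)$ are independent, $Y_i\sim F$, and $\mathrm{pr}(X_i\ne Y_i)\le\|f_0-F\|_1$. Write $\pi(g)=\int\pi g$, and put $u_i=\gamma_i/\gamma_i^*-1$ and $\nu_{i,y}=\pi_{i,y}-\pi^*_{i,y}$. The two recursions give
\[
\gamma_{i+1}^*(u_{i+1}-u_i)=\eta\{\pi_{i,X_{i+1}}-q_i(1+u_i)\}.
\]
Also $\pi^*_{i,y}(u_i)=\lambda_i(y)/\lambda_i^*(y)-1$ and $(1+u_i)\pi^*_{i,y}=\{1+\pi^*_{i,y}(u_i)\}\pi_{i,y}$. The expression in braces in the last display is therefore
\begin{equation}\label{eq:lin}
\Big\{\pi^*_{i,Y_{i+1}}-\int F\pi^*_{i,y}\,dy\Big\}+\Big\{\nu_{i,Y_{i+1}}-\int F\nu_{i,y}\,dy\Big\}-\int F\,\pi^*_{i,y}(u_i)\,\pi^*_{i,y}\,dy+\mu_i,
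\end{equation}
where
\[
\mu_i=(\pi_{i,X_{i+1}}-\pi_{i,Y_{i+1}})+(\T\gamma_i^*-q_i)(1+u_i)-\int F\,\pi^*_{i,y}(u_i)\,\nu_{i,y}\,dy .
\]
Pinsker's inequality gives $\|\nu_{i,y}\|_1\le\min[2,\{2D_i(y)\}^{1/2}]$. With $t=(\lambda_i/\lambda_i^*)^{1/2}-1$, it follows that $|\pi^*_{i,y}(u_i)|\,\|\nu_{i,y}\|_1\le3t^2+2D_i$. Using \eqref{eq:chain}, $F\le2\lambda_i^*$ and $G\le2\gamma_i^*$, we obtain
\begin{equation}\label{eq:small}
\begin{gathered}
E\|\mu_i\|_1\le2\|f_0-F\|_1+n^{-1}+6EH_i,\\
\int F\|\nu_{i,y}\|_1^2\,dy\le4H_i,\qquad \int G|u_i|\le2H_i+2\sqrt{2H_i}.
\end{gathered}
\end{equation}

\medskip\noindent\textbf{Step 2: test functions.}
Fix $x$, and put $a_i=G(x)/\gamma_i^*(x)\in(0,2]$. Define backwards
\[
\chi_n=\varphi(x-\cdot),\qquad \chi_i=(1-\eta a_iK^2)\chi_{i+1},\qquad \psi_i=\chi_{i+1}/\gamma_{i+1}^* .
\]
By Fourier inversion,
\[
\chi_i(\theta)=(2\pi)^{-p}\int e^{\ii\xi\cdot(\theta-x)}e^{-\sigma^2\xi\cdot\xi/2}\prod_{j=i}^{n-1}\big(1-\eta a_je^{-\sigma^2\xi\cdot\xi}\big)\,d\xi .
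\]
Shift $\xi$ by an imaginary vector of length $1/(\sigma L)$ in the direction of $\theta-x$. This changes $e^{-\sigma^2\xi\cdot\xi}$ by $O(1/L)$ uniformly, so the product has modulus at most $(1+C\eta/L)^n\le C$. Hence
\begin{equation}\label{eq:env}
|\chi_i(\theta)|\le C\sigma^{-p}e^{-|\theta-x|/(\sigma L)} .
\end{equation}
Put $\omega(z)=\sigma^{-p}e^{-|z|/(2\sigma L)}$, so that $\int\omega\le CL^p$.

By Proposition~\ref{prop:traj}(e), the logarithms of $G,F,\gamma_i^*,\lambda_i^*$ are $4L$-Lipschitz. The ratios $F/G$, $\lambda_i^*/\gamma_i^*$ and $\gamma_{i+1}^*/\gamma_i^*$ are $1+O(\kappa)$. Since $L|z|\le\kappa|z|/(\sigma L)$,
\begin{equation}\label{eq:freeze}
\big|e^{O(\kappa+L|z|)}-1\big|\,\sigma^{-p}e^{-|z|/(\sigma L)}\le C\kappa\,\omega(z).
\end{equation}
These facts give, uniformly in $\theta$ and $i$, and with $\psi_i$ depending on $x$,
\begin{equation}\label{eq:dual}
\begin{gathered}
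\int F(x)|\psi_i(\theta)|\,dx\le CL^p,\qquad \int F(x)^2\psi_i(\theta)^2\,dx\le CL^p\sigma^{-p},\\
\int F(x)\,\omega(\theta-x)\,dx\le CL^pG(\theta).
\end{gathered}
\end{equation}

Since $u_0=0$, summation by parts and \eqref{eq:lin} give
\[
\int\chi_nu_n=S(x)+M(x)+\eta\sum_{i<n}\mu_i(\psi_i)+\eta\sum_{i<n}e_i .
\]
Here $S$ and $M$ are $\eta$ times the sums of the first and second braces of \eqref{eq:lin} applied to $\psi_i$, and
\[
e_i=a_i\int(K\chi_{i+1})(Ku_i)-\int F\,\pi^*_{i,y}(u_i)\,\pi^*_{i,y}(\psi_i)\,dy .
\]

\medskip\noindent\textbf{Step 3: the remainders.}
By \eqref{eq:apriori}, \eqref{eq:small} and \eqref{eq:dual},
\[
\int F\,E\Big|\eta\sum\mu_i(\psi_i)\Big|\le CL^{p+1}(\sigma^{p/2}\epsilon+L^{p+3}\epsilon^2)=o(\epsilon).
\]

The sum $M(x)$ is a martingale, and $\nu(\psi)^2\le\|\nu\|_1\int|\nu|\psi^2$. The same three displays give
\[
\int F\,\frac{EM(x)^2}{v(x)^2}\,dx\le CL^{p}\,\eta\sum_{i<n}E\int F\|\nu_{i,y}\|_1^2\,dy\le CL^{2p+4}\epsilon^2\to0 .
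\]

The second integral in $e_i$ is the integral of $\varphi(y-\theta)\varphi(y-\theta')u_i(\theta)\chi_{i+1}(\theta')$ over $(y,\theta,\theta')$ against the factor
\[
\frac{F(y)\gamma_i^*(\theta)\gamma_i^*(\theta')}{\lambda_i^*(y)^2\gamma_{i+1}^*(\theta')}=a_i\exp\{O(\kappa+L|x-\theta'|+L|\theta'-y|+L|y-\theta|)\}.
\]
The first integral is the same with factor $a_i$. By \eqref{eq:env} and \eqref{eq:freeze}, $|e_i|\le C\kappa\int\omega(\theta-x)|u_i(\theta)|\,d\theta$. Therefore
\[
\int F\,E\Big|\eta\sum e_i\Big|\le C\kappa L^{p+1}\max_iE\int G|u_i|\le CL^{2-s}L^{p+1}L^{(p+3)/2}\epsilon=o(\epsilon),
\]
because $s\ge2p+5$. In the same way, $\pi^*_{n,x}(u_n)-\int\chi_nu_n$ is negligible.

Finally, $\hat f_n/F=\{1+O(1/n)\}\{1+\pi^*_{n,x}(u_n)\}$, and $f_0/F-1$ is negligible by \eqref{eq:apriori}. We conclude that
\begin{equation}\label{eq:expansion}
\{\hat f_n(x)-f_0(x)\}/F(x)-S(x)\quad\text{is negligible}.
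\end{equation}

\medskip\noindent\textbf{Step 4: the leading term.}
The sum $S(x)$ consists of the independent centered variables $\eta\{\zeta_i(Y_{i+1})-E\zeta_i(Y_{i+1})\}$, where $\zeta_i(y)=\pi^*_{i,y}(\psi_i)$. By \eqref{eq:env} and \eqref{eq:freeze},
\[
F(x)\zeta_i(y)=a_iK\chi_{i+1}(y)+O(\kappa)\,\omega(y-x).
\]
Each summand is thus at most $Cv(x)^2$ in absolute value, and $E\zeta_i(Y_{i+1})=O(L^p)$. On $\mathcal X_n$,
\[
\frac{F(x)}{\eta}\,\mathrm{var}\,S(x)=\eta\sum_{i<n}a_i^2\|K\chi_{i+1}\|_2^2+O(\kappa L^{p+1}\sigma^{-p}+L^{2p+1}),
\]
and the error term is $o(\sigma^{-p})$. By Plancherel's identity, the first term equals $(2\pi\sigma)^{-p}\int e^{-|\xi|^2}W(e^{-|\xi|^2})\,d\xi$, where
\[
W(t)=\sum_{i<n}\eta a_i^2t\prod_{i<j<n}(1-\eta a_jt)^2 .
\]
Telescoping shows that $W\le2$ on $(0,1]$. By Proposition~\ref{prop:traj}(d), $a_i=1+O(1/n)$ for $i\ge n/2$. Since $n\eta\to\infty$, it follows that $W(t)\to1/2$ for each $t>0$, uniformly in $x$. Dominated convergence gives $\mathrm{var}\,S(x)=v(x)^2\{1+o(1)\}$. By the Berry--Esseen theorem, $S(x)/v(x)$ is asymptotically standard normal, uniformly on $\mathcal X_n$.

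\medskip\noindent\textbf{Step 5: the pseudo-posterior.}
Write $\Gamma=\mathcal G/\mathcal G(\R^p)$, where $\mathcal G$ is a gamma process with shape measure $2g_n/\eta$ and scale $\eta/2$. Given the data, $\int\varphi(x-\theta)\mathcal G(d\theta)$ has mean $\hat f_n(x)$ and $j$th cumulant
\[
(j-1)!\,(\eta/2)^{j-1}\int\varphi(x-\theta)^jg_n(\theta)\,d\theta .
\]
By \eqref{eq:small} and \eqref{eq:dual}, $\int\omega(\theta-x)|u_n(\theta)|\,d\theta\to0$ in probability. The variance is therefore $F(x)^2v(x)^2\{1+o_P(1)\}$. For $j\ge3$, the standardized $j$th cumulant is $O_P\{v(x)^{j-2}\}$, which tends to zero. Also $\mathcal G(\R^p)=1+O_P(\sqrt\eta)$, and $\sqrt\eta=o\{v(x)\}$ on $\mathcal X_n$. Hence the endpoints of $I_n(x)$ are
\[
\hat f_n(x)\pm\{z_{1-\alpha/2}+o_P(1)\}F(x)v(x),
\]
where $z_{1-\alpha/2}$ is the standard normal quantile. With \eqref{eq:expansion} and Step 4, this shows that $\mathrm{pr}\{f_0(x)\in I_n(x)\}\to1-\alpha$ in $F$-probability. Since $\|f_0-F\|_1\to0$, the theorem follows.\qed

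\section{Proof of Proposition \ref{prop:lattice}}

Give each lattice point mass $(\sigma/L)^p$. Let $K'$ be the mixing operator for the lattice and the truncated kernel, and let $\T'$ be its EM map for the target $F$. Put $\delta=e^{-L^2/4}$.

Let $u$ be $G$, $g_0$ or any of the functions $\gamma_i^{(j)}$ of Appendix~\ref{app:traj}. It has positive real part on $S_{1/(2L)}$, so the Schwarz bound gives $|u(\theta+\ii y)|\le Cu(\theta)$ for $|y|\le\sigma L$. Shifting the contour by $\sigma L$ shows that the Fourier transform of $\varphi(x-\cdot)u$ at $\xi$ is at most $Ce^{L^2/2-\sigma L|\xi|}Ku(x)$ in modulus. By Poisson summation over $\xi\in(2\pi L/\sigma)\mathbb Z^p$, the lattice sum of $\varphi(x-\cdot)u$ is $\{1+O(\delta)\}Ku(x)$. Since $\log u$ and $\log(F/Ku)$ are $CL$-Lipschitz, truncating the kernel causes a further relative error $O(\delta)$. Thus
\[
K'u=\{1+O(\delta)\}Ku,\qquad \T'u=\{1+O(\delta)\}\T u .
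\]

Let $q_i'=\T'\gamma_i^{(J-1)}$, which is exactly a probability density on the lattice. Define a trajectory by Proposition~\ref{prop:traj}(a) with $q_i'$ in place of $q_i$. It equals $\{1+O(\delta)\}\gamma_i^*$ at lattice points, and has the same mass as the lattice iterate $\gamma_i$. It therefore satisfies (b)--(d) for $\T'$, with $\kappa^J+O(\delta)$ in (b) and with constants enlarged by a fixed factor. Appendix~\ref{app:oracle} uses only these properties, the relation $K'G=\{1+O(\delta)\}F$, and the fact that the kernel is a density in $x$ bounded by $2\varphi(0)$. Theorem~\ref{thm:oracle} follows, and so does Theorem~\ref{thm:select}.

The final mass is $1+O(1/n)$. Using unnormalized estimates in $U$ changes the identity $\int\psi m^2=0$ of Appendix~\ref{app:select} by only $O(1/n)$, which does not affect the bound. Each update or evaluation involves $O(L^{2p})$ lattice points, and $|\mathcal S_0|=O(L)$. This gives the operation count.\qed

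\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Baraud, Y. and Birg\'e, L. (2018). Rho-estimators revisited: general theory and applications. \emph{Ann. Statist.} 46.

Blei, D. M. and Jordan, M. I. (2006). Variational inference for Dirichlet process mixtures. \emph{Bayesian Anal.} 1.

Chattopadhyay, S., Chakraborty, A. and Dunson, D. B. (2020). Nearest neighbor Dirichlet mixtures. arXiv:2003.07953.

Csisz\'ar, I. and Tusn\'ady, G. (1984). Information geometry and alternating minimization procedures. \emph{Statist. Decisions}, Suppl. 1.

Dafermos, C. M. (1979). The second law of thermodynamics and stability. \emph{Arch. Ration. Mech. Anal.} 70.

Diakonikolas, I. and Kane, D. M. (2024). Implicit high-order moment tensor estimation and learning latent variable models. arXiv:2411.15669.

Di Marzio, M. and Taylor, C. C. (2004). Boosting kernel density estimates: a bias reduction technique? \emph{Biometrika} 91.

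Do, N. T. and Dao, Q. H. (2026). Optimal recovery from moments and polynomial-time density estimation for Gaussian location mixtures. arXiv:2611.36890.

Fong, E., Holmes, C. and Walker, S. G. (2023). Martingale posterior distributions. \emph{J. R. Stat. Soc. B} 85.

Fortini, S. and Petrone, S. (2020). Quasi-Bayes properties of a procedure for sequential learning in mixture models. \emph{J. R. Stat. Soc. B} 82.

Franzolini, B. and Pozza, F. (2026). Laplace and skew-Laplace approximations for Dirichlet process mixture posterior density. arXiv:2604.25410.

Ghosal, S. and van der Vaart, A. W. (2001). Entropies and rates of convergence for maximum likelihood and Bayes estimation for mixtures of normal densities. \emph{Ann. Statist.} 29.

Hahn, P. R., Martin, R. and Walker, S. G. (2018). On recursive Bayesian predictive distributions. \emph{J. Amer. Statist. Assoc.} 113.

Kruijer, W., Rousseau, J. and van der Vaart, A. W. (2010). Adaptive Bayesian density estimation with location-scale mixtures. \emph{Electron. J. Stat.} 4.

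Mandt, S., Hoffman, M. D. and Blei, D. M. (2017). Stochastic gradient descent as approximate Bayesian inference. \emph{J. Mach. Learn. Res.} 18.

Martin, R. (2012). Convergence rate for predictive recursion estimation of finite mixtures. \emph{Statist. Probab. Lett.} 82.

Martin, R. (2021). A survey of nonparametric mixing density estimation via the predictive recursion algorithm. \emph{Sankhy\=a B} 83.

Martin, R. and Tokdar, S. T. (2009). Asymptotic properties of predictive recursion: robustness and rate of convergence. \emph{Electron. J. Stat.} 3.

Newton, M. A. (2002). On a nonparametric recursive estimator of the mixing distribution. \emph{Sankhy\=a A} 64.

Newton, M. A. and Zhang, Y. (1999). A recursive algorithm for nonparametric analysis with missing data. \emph{Biometrika} 86.

Nirenberg, L. (1972). An abstract form of the nonlinear Cauchy--Kowalewski theorem. \emph{J. Differential Geom.} 6.

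Orseau, L., Lattimore, T. and Legg, S. (2017). Soft-Bayes: Prod for mixtures of experts with log-loss. \emph{Proc. Algorithmic Learning Theory}.

Shen, W., Tokdar, S. T. and Ghosal, S. (2013). Adaptive Bayesian multivariate density estimation with Dirichlet mixtures. \emph{Biometrika} 100.

Tokdar, S. T., Martin, R. and Ghosh, J. K. (2009). Consistency of a recursive estimate of mixing distributions. \emph{Ann. Statist.} 37.

Wahba, G. (1983). Bayesian ``confidence intervals'' for the cross-validated smoothing spline. \emph{J. R. Stat. Soc. B} 45.

Wang, L. and Dunson, D. B. (2011). Fast Bayesian inference in Dirichlet process mixture models. \emph{J. Comput. Graph. Statist.} 20.

Zhang, C.-H. (2009). Generalized maximum likelihood estimation of normal mixture densities. \emph{Statist. Sinica} 19.
}

\end{document}
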